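# Ergodicity of PCA: spatial and temporal mixing without attractivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louis proved that an attractive probabilistic cellular automaton (PCA) on $\mathbb Z^d$ is exponentially ergodic if and only if the influence of the boundary of a box of size $L$ decays exponentially in $L$. We show that a bound $\kappa_dL^{-d}$, with an explicit constant, already suffices. We then drop attractivity. In every dimension, a non-degenerate PCA forgets local perturbations exponentially fast if and only if their influence at macroscopic distance stays below an explicit constant. In dimension one, exponential ergodicity is equivalent to exponential decay of the boundary influence in equilibrium, provided the boundary may react to the process. An example shows that frozen boundary conditions cannot detect ergodicity in general.

## 1. Introduction

A PCA is a Markov chain on $S^{\mathbb Z^d}$, with $S$ finite, in which all sites are updated at once and independently according to a local rule. If all local transitions have positive probability, the chain restricted to a finite box is ergodic. On the whole lattice it need not be, by Toom [10] for $d\ge2$ and Gács [2] for $d=1$. We study when mixing in space forces exponential mixing in time.

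Sufficient conditions for exponential ergodicity go back to Dobrushin and Vasershtein [11] and were refined by Maes and Shlosman [6]. For attractive PCA, Louis [5] gave a necessary and sufficient condition $(\mathcal A)$: a frozen boundary has exponentially small influence at the centre of a large box. His proof adapts work of Martinelli and Olivieri [8] and of Holley [4]. Harel and Spinka [3] extended the result of [8] to monotone models of infinite range.

Less is known without monotonicity. Bérard [1] showed that an exponentially ergodic PCA on $\mathbb Z$ with positive rates admits a local coupling from the past. Marcovici and Taati [7] proved exponential ergodicity for positive-rate PCA with a stationary Bernoulli measure. Neither result starts from a spatial hypothesis.

We weaken the decay rate in $(\mathcal A)$, and we give spatial criteria that need no attractivity. The quadratic recursions come from [4, 8, 5]; we run them on cubes that grow faster than time. In place of monotonicity we use the fact that noise eventually repairs any perturbation that stays confined. In dimension one we also use, as in [9, 1], that an interval has a boundary of bounded size. The main new tool there is an optimal control estimate (Lemma 9).

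Section 2 states the results and what they leave open. Sections 3, 4 and 5 contain the proofs.

## 2. Main results

Let $S=\{1,\dots,|S|\}$ with $|S|\ge2$. Distances are taken in the sup norm. We put $B(L)=[-L,L]^d$ and
$$\Lambda^{+r}=\{k:\operatorname{dist}(k,\Lambda)\le r\},\qquad \Lambda^{-r}=\{k:\operatorname{dist}(k,\Lambda^c)>r\}.$$
Throughout, $P(d\sigma|\eta)=\bigotimes_kp_k(d\sigma_k|\eta)$ is a translation invariant PCA of finite range $R\ge1$. It is *non-degenerate*: $\varepsilon:=\min_{s,\eta}p_0(s|\eta)>0$.

For the chain started from $\sigma$, let $P^n_\sigma$ be the law at time $n$ and $\mathbb P_\sigma$ the law of the trajectory. We write $\|\mu-\mu'\|_\Delta\in[0,1]$ for the total variation distance between the marginals on a set of coordinates $\Delta$, and omit $\Delta$ when all coordinates are meant. For a local function $f$, let $\Delta_k(f)$ be its oscillation in the spin at $k$, and let $|||f|||=\sum_k\Delta_k(f)$. Constants $C,M,\lambda$ in the conditions below are positive.

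*Exponential ergodicity* means that there is a stationary measure $\nu$, necessarily unique, such that
$$\sup_\sigma|P^n_\sigma(f)-\nu(f)|\le C\,|||f|||\,e^{-\lambda n}\quad\text{for all $n$ and all local $f$.}\tag{$\mathcal E$}$$

Let $Q$ be a cube of $L^d$ sites, so that $Q^{+L}$ is the concentric cube of side $3L$. With suprema over pairs $\sigma,\eta$ that agree outside $Q$, define
$$a(L,n)=\sup\|P^n_\sigma-P^n_\eta\|,\qquad \phi(L,n)=\sup\|P^n_\sigma-P^n_\eta\|_{(Q^{+L})^c},\qquad \phi(L)=\sup_n\phi(L,n).$$
*Exponential forgetting* is the temporal condition
$$a(1,n)\le Ce^{-\lambda n}\quad\text{for all }n.\tag{$\mathcal F$}$$
*Uniform spatial mixing* is the condition
$$\limsup_{L\to\infty}\phi(L)<\kappa_d,\qquad\text{where }\kappa_d=\frac1{4\cdot27^d}.\tag{$\mathcal U$}$$
It asks for no decay in time and no rate in space. The identity dynamics satisfies it, so non-degeneracy is essential below.

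The PCA is *attractive* if it preserves increasing functions. In that case, let $\nu^\pm_\Lambda$ be the stationary measure in a finite set $\Lambda$ when the outside spins are frozen at the largest or smallest value. Put $\psi(L)=\nu^+_{B(L)}(\sigma_0)-\nu^-_{B(L)}(\sigma_0)$. Theorem 1 of [5] states that $(\mathcal E)$ is then equivalent to
$$\psi(L)\le Ce^{-ML}\quad\text{for all }L.\tag{$\mathcal A$}$$
(That paper uses $\ell^1$ balls, which makes no difference by monotonicity in the volume.) We compare this with
$$\limsup_{L\to\infty}L^d\psi(L)<\kappa_d.\tag{$\mathcal A_0$}$$

**Theorem 1.** *Let $d\ge1$.*

*(a) Conditions $(\mathcal U)$ and $(\mathcal F)$ are equivalent. They imply $(\mathcal E)$ and the exponential decay of $\phi(L)$.*

*(b) If $P$ is attractive, then $(\mathcal A_0)$, $(\mathcal A)$, $(\mathcal U)$, $(\mathcal F)$ and $(\mathcal E)$ are all equivalent.*

Condition $(\mathcal U)$ involves every initial configuration, whereas $(\mathcal A)$ concerns equilibrium only. We next give an equilibrium condition for general PCA.

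A *$\Lambda$-process* is an $S^{\mathbb Z^d}$-valued process $(X_t)_{t\ge0}$ such that, given the past up to time $t$, the spins $X_{t+1}(k)$, $k\in\Lambda$, are independent with laws $p_k(\cdot|X_t)$. The spins outside $\Lambda$ are arbitrary and may react to everything that has happened. For finite $A\subset\Lambda\times\mathbb N$, let $\delta_\Lambda(\sigma,A)$ be the supremum of the total variation distance on $A$ between two $\Lambda$-processes that equal $\sigma$ on $\Lambda$ at time $0$. The condition is that, for some stationary measure $\nu$ and all finite $\Lambda$ and $A\subset\Lambda\times\mathbb N$,
$$\int\delta_\Lambda(\sigma,A)\,\nu(d\sigma)\le \operatorname{err}_\Lambda(A):=C\sum_{(k,t)\in A}e^{-M\operatorname{dist}(k,\Lambda^c)}.\tag{$\mathcal B$}$$
For attractive PCA this follows directly from $(\mathcal A)$ (Remark 8). It assumes neither uniqueness of $\nu$ nor any decay in time.

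**Theorem 2.** *In every dimension, $(\mathcal B)$ implies that $P$ is ergodic. If $d=1$, then $(\mathcal B)$, $(\mathcal U)$, $(\mathcal F)$ and $(\mathcal E)$ are all equivalent.*

Frozen boundary conditions are not enough once attractivity is dropped. Let $\nu^\tau_\Lambda$ be the stationary measure in $\Lambda$ with frozen boundary condition $\tau$.

**Proposition 3.** *There is a non-degenerate, translation invariant PCA of range one on $\mathbb Z^2$ with at least two stationary measures such that, for every finite $\Lambda$, the marginal of $\nu^\tau_\Lambda$ on $\Lambda^{-1}$ does not depend on $\tau$.*

The equivalences are complete for attractive PCA in all dimensions and for all PCA in dimension one. For non-attractive PCA with $d\ge2$, we have not proved that $(\mathcal B)$ gives an exponential rate, nor that $(\mathcal E)$ implies $(\mathcal F)$. We also do not know whether the exponent $d$ in $(\mathcal A_0)$ is optimal.

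## 3. Proof of Theorem 1

Take independent uniform variables $U_t(k)$ on $[0,1]$, for $t\in\mathbb Z$ and $k\in\mathbb Z^d$, and set
$$\Phi_t(\sigma)_k=\min\Big\{s:\sum_{s'\le s}p_k(s'|\sigma)\ge U_t(k)\Big\},\qquad\Phi_{s,t}=\Phi_t\circ\dots\circ\Phi_{s+1}.$$
Then $\Phi_{0,n}(\sigma)$ has law $P^n_\sigma$, and the maps are increasing if $P$ is attractive. Disagreements travel at speed at most $R$. In particular $\phi(L,n)=0$ when $Rn\le L$.

Let $u(L,n)\in[0,1]$ be non-decreasing in $L$ and non-increasing in $n$. We call the pair $(u,\theta)$ *admissible* if, for all $L,n,m$,

1. $u(3L,n)\le3^du(L,n)$;
2. $u(L,2n)\le u(L,n)\,u(3L,n)+\theta(L)$;
3. $\lim_nu(L,n)\le\theta(L)$;
4. $u(L,n+m)\le u(L,n)\,u(3L,m)$ whenever $Rn\le L$.

**Proof of Theorem 1(a).** The pair $(a,\phi)$ is admissible by Lemma 5 below. Lemma 7 then shows that $(\mathcal U)$ implies $(\mathcal F)$.

Assume $(\mathcal F)$. Changing one spin at a time gives $\phi(L,n)\le L^da(1,n)$. Since $\phi(L,n)=0$ for $Rn\le L$, we get $\phi(L)\le CL^de^{-\lambda L/R}$, and hence $(\mathcal U)$.

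Now let $\sigma,\eta$ differ only at $y$. By Lemma 4, we can couple $P^n_\sigma$ and $P^n_\eta$ so that they always agree outside $y+B(Rn)$ and differ with probability at most $a(1,n)$. Thus $\Delta_y(P^nf)\le a(1,n)\sum_{|k-y|\le Rn}\Delta_k(f)$, and
$$|||P^nf|||\le(2Rn+1)^d\,a(1,n)\,|||f|||.$$
A stationary measure $\nu$ exists by compactness, and $|P^n_\sigma(f)-\nu(f)|\le|||P^nf|||$. This gives $(\mathcal E)$. ∎

**Proof of Theorem 1(b).** Clearly $(\mathcal A)$ implies $(\mathcal A_0)$. Let $\rho(L,n)$ be the probability that the map $\sigma\mapsto\Phi_{0,n}(\sigma)_Q$ is not constant. Under $(\mathcal A_0)$, Lemmas 6 and 7 show that $\rho(1,n)$ decays exponentially. As $a(1,n)\le(2Rn+1)^d\rho(1,n)$, we obtain $(\mathcal F)$, and then $(\mathcal U)$ and $(\mathcal E)$ by part (a).

The implication from $(\mathcal E)$ to $(\mathcal A)$ is the easy half of [5]. During $n=\lfloor L/R\rfloor$ steps the origin does not feel that the spins outside $B(L)$ are frozen. By stationarity of $\nu^\pm_{B(L)}$, the number $\psi(L)$ is therefore at most the oscillation of $P^n\sigma_0$, which is at most $2C|S|e^{-\lambda n}$. ∎

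**Technical lemmas.**

**Lemma 4.** *Given probability measures $\mu,\mu'$ and $\Delta\subset\mathbb Z^d$, there is a coupling $(\xi,\xi')$ in which $\xi\ne\xi'$ has probability $\|\mu-\mu'\|$ and $\xi_\Delta\ne\xi'_\Delta$ has probability $\|\mu-\mu'\|_\Delta$.*

*Proof.* Put $\mu\wedge\mu'$ on the diagonal. The two remainders are mutually singular, have mass $\|\mu-\mu'\|$, and have difference $\mu-\mu'$. Couple their $\Delta$-marginals optimally and draw the other spins from the conditional laws. ∎

**Lemma 5.** *The pair $(a,\phi)$ is admissible. Moreover,*
$$a(L,n+m)\le a(3L,m)\,a(L,n)+\big(1-a(3L,m)\big)\phi(L,n),\tag{1}$$
$$a(1,n+m)\le(2Rn+1)^d\,a(1,n)\,a(1,m).\tag{2}$$

*Proof.* Let $\sigma=\eta$ outside $Q$. Let $x$ and $z$ be the distances between $P^n_\sigma$ and $P^n_\eta$ on $\mathbb Z^d$ and on $(Q^{+L})^c$ respectively. In the coupling of Lemma 4, the configurations at time $n$ are equal with probability $1-x$. With probability $x-z$ they differ, but only inside $Q^{+L}$. The distance at time $n+m$ is thus at most $(x-z)a(3L,m)+z$, which gives (1). For (2), argue in the same way with the light cone of the modified site in place of $Q^{+L}$. Then $z=0$, and the spins of the cone can be changed one at a time.

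The monotonicity of $a$ is clear. Property 1 follows by cutting a cube of side $3L$ into $3^d$ cubes of side $L$. Properties 2 and 4 follow from (1). Finally, non-degeneracy gives $a(3L,1)\le1-\varepsilon^{(3L+2R)^d}<1$. Taking $m=1$ and $n\to\infty$ in (1) yields property 3. ∎

**Lemma 6.** *If $P$ is attractive and $\theta(L)=L^d\psi(L)$, then $(\rho,\theta)$ is admissible.*

*Proof.* Say that a map *determines* $\Delta$ if its output on $\Delta$ is constant. The monotonicity of $\rho$ and property 1 are clear. Suppose that $Rn\le L$ and that $\Phi_{0,m+n}$ does not determine $Q$. Then $\Phi_{m,m+n}$ does not determine $Q$, and $\Phi_{0,m}$ does not determine $Q^{+L}$. These two events are independent, which gives property 4.

Let $\Lambda=Q^{+L}$. Let $\Phi^\pm_t$ be $\Phi_t$ followed by resetting the spins outside $\Lambda$ to the largest or smallest value. Starting from the extremal configurations, the monotone limits $Z^\pm_t=\lim_{s\to-\infty}\Phi^\pm_{s,t}(\pm)$ have laws $\nu^\pm_\Lambda$ and satisfy
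$$Z_t^-\le\Phi_t(Z^-_{t-1})\le\Phi_t(Z^+_{t-1})\le Z^+_t.$$
Enlarging the volume lowers $Z^+$ and raises $Z^-$. Since $k+B(L)\subset\Lambda$ for $k\in Q$, the probability that $Z_t^+$ and $Z_t^-$ differ on $Q$ is at most $\theta(L)$. Property 3 follows, because $\Phi^-_{-n,0}(-)\le\Phi_{-n,0}(\sigma)\le\Phi^+_{-n,0}(+)$ for all $\sigma$.

Suppose that $\Phi_{0,n}$ determines $\Lambda$. Evaluating it at $Z_0^\pm$ shows that $Z_n^-\le\Phi_{0,n}(\sigma)\le Z_n^+$ for all $\sigma$, and these inequalities persist at later times. So if $\Phi_{0,2n}$ does not determine $Q$, there are two possibilities. Either $Z^+_{2n}$ and $Z^-_{2n}$ differ on $Q$, or else $\Phi_{0,n}$ does not determine $\Lambda$ and $\Phi_{n,2n}$ does not determine $Q$. This gives property 2. ∎

**Lemma 7.** *If $(u,\theta)$ is admissible and $\limsup_L\theta(L)<\kappa_d$, then $u(1,n)$ decays exponentially.*

*Proof.* Write $\kappa=\kappa_d$. Choose $L_0$ with $\theta(L)\le\kappa$ for all $L\ge L_0$. By property 3, there is $n_0\ge1$ with $u(L_0,n_0)\le2\kappa$. If $L\ge L_0$ and $u(L,n)\le2\kappa$, then
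$$u(3L,2n)\le u(3L,n)\,u(9L,n)+\kappa\le27^d(2\kappa)^2+\kappa=2\kappa.$$
Hence $u(3^jL_0,2^jn_0)\le2\kappa$ for all $j$. Fix $j$ so large that $L=3^jL_0$ and $n=2^jn_0$ satisfy $Rn\le L$. Properties 4 and 1 give
$$u(L,n+m)\le2\kappa\,3^du(L,m)\le\tfrac12u(L,m)$$
for every $m$. Thus $u(1,in)\le u(L,in)\le2^{-i}$ for all $i$. ∎

## 4. Proof of Theorem 2

**Remark 8.** Let $P$ be attractive. A $\Lambda$-process started from $\sigma_\Lambda$ can be coupled so that it lies between the two chains started from $\sigma_\Lambda$ with extremal frozen boundaries. On $\Lambda$, any stationary $\nu$ lies stochastically between $\nu^-_\Lambda$ and $\nu^+_\Lambda$. A union bound therefore shows that the left side of $(\mathcal B)$ is at most $2\sum_{(k,t)\in A}\psi(\operatorname{dist}(k,\Lambda^c)-1)$. So $(\mathcal A)$ implies $(\mathcal B)$.

In Lemmas 9 to 14 we assume $(\mathcal B)$. It extends to infinite $\Lambda$, because a $\Lambda$-process is a $(\Lambda\cap B(N))$-process for every $N$. For $G\subset\mathbb Z^d$ and a space-time set $A$, put
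$$\gamma(G,A)=\int\sup_{\eta:\,\eta_G=\sigma_G}\|\mathbb P_\eta-\mathbb P_\sigma\|_A\;\nu(d\sigma).$$
For finite $A$ the integrand is a local function. For infinite $A$ it is the increasing limit over finite subsets of $A$. Hence
$$\gamma(G,A)\le\operatorname{err}_G(A)\qquad\text{whenever }A\subset G\times\mathbb N.\tag{3}$$
We will observe a finite set $O$ at all times and a set $G$ at the final time. For this we write
$$A_n(O,G)=(O\times[1,n])\cup(G\times\{n\}).$$

The next lemma shows that a region in equilibrium can be enlarged by waiting.

**Lemma 9.** *Let $G\subset G'$ and $r,T\ge1$. Suppose that $O\subset G^{-r}$ and $b=(G')^{+r}\setminus G^{-r}$ are finite. Then*
$$\gamma\big(G,A_T(O,G')\big)\le\operatorname{err}_{(G')^{+r}}\big(A_T(O,G')\big)+\operatorname{err}_G\big(A_T(O,G^{-r})\big)+\sqrt{\frac2{T\varepsilon^{|b|}}}.$$

*Proof.* It suffices to bound $\gamma(G,A)$ for finite $A\subset A_T(O,G')$. For each $\sigma$, choose a configuration $\eta(\sigma)$ and an indicator function $F_\sigma$ on $S^A$ that attain the supremum. Only finitely many spins matter, so the choice can be made measurable. Let $Y$ be the PCA started from $Y_0\sim\nu$, let $X$ be the PCA started from $\eta(Y_0)$, and put $F=F_{Y_0}$. Then $\gamma(G,A)=\mathbb EF(X)-\mathbb EF(Y)$.

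Let $\Lambda=(G')^{+r}=G^{-r}\cup b$. Consider a controller who sets the spins outside $\Lambda$ so as to maximise the mean of $F_\sigma$. With $o$ denoting the trajectory on $O\times[1,t]$ and $\xi$ the current configuration, the value function is given by $v_T=F_\sigma$ and
$$v_t(\sigma,o,\xi)=\max_{\xi':\,\xi'_\Lambda=\xi_\Lambda}\int v_{t+1}\big(\sigma,(o,\zeta_O),\zeta\big)\,P(d\zeta|\xi').$$
It takes values in $[0,1]$ and depends on $\xi$ only through $\xi_\Lambda$. For $Z=X$ or $Y$, put $V_t(Z)=v_t(Y_0,Z|_{O\times[1,t]},Z_t)$. Both processes are supermartingales, since $\xi'=\xi$ is an allowed choice. The optimal control defines a $\Lambda$-process. Therefore, for every $t\le T$,
$$\mathbb EF(X)\le\mathbb EV_t(X),\qquad\mathbb EV_t(Y)\le\mathbb EV_0(Y)\le\mathbb EF(Y)+\operatorname{err}_\Lambda(A).\tag{4}$$

Let $1\le t\le T$. Given $Y_0$, the maximum of $v_t$ over the spins in $b$ is a function of the trajectory on $A_t(O,G^{-r})$. Apply (3) to this function. If $D_t$ denotes the oscillation of $V_t(Y)$ as the spins of $Y_t$ in $b$ vary, we obtain
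$$\mathbb EV_t(X)\le\mathbb EV_t(Y)+\mathbb ED_t+\operatorname{err}_G\big(A_T(O,G^{-r})\big).\tag{5}$$

It remains to find a time at which $\mathbb ED_t$ is small. Condition on $Y_0,\dots,Y_{t-1}$ and on $Y_t$ outside $b$. This determines $D_t$, and each pattern on $b$ has conditional probability at least $\varepsilon^{|b|}$. So the conditional variance of $V_t(Y)$ is at least $\frac12\varepsilon^{|b|}D_t^2$. Since $1-V_t(Y)$ is a non-negative submartingale,
$$\tfrac12\varepsilon^{|b|}\,\mathbb ED_t^2\le\mathbb E\operatorname{Var}\big(V_t(Y)\mid Y_0,\dots,Y_{t-1}\big)\le\mathbb E\big(1-V_t(Y)\big)^2-\mathbb E\big(1-V_{t-1}(Y)\big)^2.$$
The right side sums over $t$ to at most $1$. Hence $\mathbb ED_t\le\sqrt{2/(T\varepsilon^{|b|})}$ for some $t$. Use this $t$ in (4) and (5). ∎

**Lemma 10.** $\gamma(G,A_{n+m}(O,G''))\le\gamma(G,A_n(O,G'))+\gamma(G',A_m(O,G''))$.

*Proof.* Let $F$ be a local $[0,1]$-valued function of the trajectory on $A_{n+m}(O,G'')$. Let $g(o,\xi)$ be its conditional mean given the trajectory $o$ on $O\times[1,n]$ and the configuration $\xi$ at time $n$. Let $\bar g$ be the maximum of $g$ over the spins of $\xi$ outside $G'$. Then
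$$\mathbb P_\eta(F)-\mathbb P_\sigma(F)\le\|\mathbb P_\eta-\mathbb P_\sigma\|_{A_n(O,G')}+\mathbb P_\sigma(\bar g-g).$$
Moreover $(\bar g-g)(o,\xi)$ is at most the integrand of $\gamma(G',A_m(O,G''))$ evaluated at $\xi$. Take suprema over $F$ and $\eta$, integrate over $\sigma$, and use the stationarity of $\nu$. ∎

In Lemmas 11 to 15, $d=1$. Call a set *simple* if it is a union of at most two intervals, possibly unbounded. There is a constant $C_1\ge1$ with the following property. If $G$ is simple, $|O|\le4R$ and $\operatorname{dist}(O,G^c)\ge\ell$, then
$$\operatorname{err}_G(G^{-r}\times\{n\})\le C_1e^{-Mr},\qquad\operatorname{err}_G(O\times[1,n])\le C_1ne^{-M\ell}.\tag{6}$$
The first bound holds because $G$ has at most four endpoints.

**Lemma 11.** *There is $K$ such that, for every large $N$, some integer $n_N\le N^K$ has the following properties.*

*(a) If $W$ is a union of two intervals of at most $N$ sites each, then $\sup_\eta\|P^{n_N}_\eta-\nu\|_W\le\frac18$.*

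*(b) If $J$ is an interval of at most $N$ sites, $|O|\le4R$ and $\operatorname{dist}(O,J)\ge\ell\ge K\log N$, then*
$$\gamma\big(J^c,A_{n_N}(O,\mathbb Z)\big)\le\tfrac18+2C_1n_Ne^{-M\ell}.$$

*Proof.* Set
$$r=\lceil M^{-1}\log(C_1N^2)\rceil,\qquad T=\lceil2N^4\varepsilon^{-12r}\rceil,\qquad n_N=(N+1)T.$$
For a suitable $K$ and all large $N$, we have $n_N\le N^K$ and $r<K\log N$.

For (b), take $G_0=J^c$ and $G_{j+1}=G_j^{+r}$. These sets are simple, and $G_{N+1}=\mathbb Z$. In Lemma 9, the pair $(G_j,G_{j+1})$ has $|b|\le12r$. By (6),
$$\gamma\big(G_j,A_T(O,G_{j+1})\big)\le3N^{-2}+2C_1Te^{-M\ell}.$$
Add these $N+1$ bounds using Lemma 10.

For (a), take $O=G_0=\varnothing$. Let $G_1$ consist of one site from each interval of $W$, and put $G_{j+1}=G_j^{+r}$ for $j\ge1$. Again $|b|\le12r$ at every step, and $W\subset G_{N+1}$. The same computation, without the terms in $\ell$, gives $\gamma(\varnothing,W\times\{n_N\})\le\frac18$. This quantity bounds $\|P^{n_N}_\eta-\nu\|_W$ for every $\eta$, by stationarity and convexity. ∎

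**Lemma 12.** *Let $\ell$ be large and $t_\ell=\ell\,n_{3\ell^2}$. If $W$ is a union of two intervals of $3\ell$ sites each, then*
$$\sup_\eta\|P^{t_\ell}_\eta-\nu\|_W\le\beta_\ell:=2^{-\ell}+2C_1e^{-M\ell}.$$

*Proof.* Put $n=n_{3\ell^2}$. For $0\le j\le\ell$, let $W_j=W^{+(\ell-j)\ell}$ and $x_j=\|P^{jn}_\eta-\nu\|_{W_j}$. Each $W_j$ is a union of two intervals of at most $3\ell^2$ sites.

Couple $P^{jn}_\eta$ and $\nu$ optimally on $W_j$, and run $n$ more steps. On the event of disagreement, Lemma 11(a) bounds the resulting distance on $W_{j+1}$ by $\frac12$. The event of agreement contributes at most $\gamma(W_j,W_{j+1}\times\{n\})\le C_1e^{-M\ell}$. So $x_{j+1}\le\frac12x_j+C_1e^{-M\ell}$, and the claim follows. ∎

To pass from equilibrium to arbitrary initial configurations, we use the Markov property in space. Let $O$ consist of two separated intervals of $2R$ sites each. Let $\mathrm{In}$ be the interval between them, and let $\mathrm{Out}=(O\cup\mathrm{In})^c$.

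**Lemma 13.** *(a) If $\xi=\xi'$ on $\mathrm{In}\cup O$, then $\mathbb P_\xi$ and $\mathbb P_{\xi'}$ have the same distance on $(\mathrm{In}\cup O)\times[1,n]$ as on $O\times[1,n]$.*

*(b) Suppose that $\xi=\xi'$ on $\mathrm{Out}\cup O$ and that $O\times[1,n]\subset A\subset(\mathrm{In}\cup O)\times[1,n]$. Then $\mathbb P_\xi$ and $\mathbb P_{\xi'}$ have the same distance on $A\cup(\mathrm{Out}\times[1,n])$ as on $A$.*

*Proof.* Attach the inner $R$ sites of each interval of $O$ to $\mathrm{In}$, and the outer $R$ sites to $\mathrm{Out}$. Each of the two resulting systems reads the other only through spins in $O$. For a fixed trajectory on $O\times[1,n]$, the measure $\mathbb P_\xi$ therefore factorises into an inner and an outer factor. Given that trajectory, the trajectories on $\mathrm{In}$ and $\mathrm{Out}$ are thus independent. Their conditional laws depend on $\xi$ only through $\xi_{\mathrm{In}\cup O}$ and $\xi_{\mathrm{Out}\cup O}$ respectively. In both (a) and (b), the added coordinates are drawn from a common kernel, which leaves the distance unchanged. ∎

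**Lemma 14.** *There are $K'\in\mathbb N$ and $C_2,M'>0$ such that, for all large $L$ and all $n$,*
$$a(L,L^{K'})\le\tfrac12,\qquad\phi(L,n)\le C_2(n+1)e^{-M'(\log L)^2}.$$

*Proof.* Let $\sigma=\eta$ outside an interval $Q$ of $L$ sites. Put
$$\ell=\lceil(\log L)^2\rceil,\qquad J=Q^{+Rt_\ell},\qquad W=J^{+3\ell}\setminus J.$$
Since $t_\ell$ is bounded by a power of $\ell$, we have $J^{+3\ell}\subset Q^{+L}$ for large $L$. In each of the two intervals of $W$, choose $2R$ consecutive sites at distance at least $\ell$ from $W^c$. These sites form $O$.

Couple $\xi\sim P^{t_\ell}_\sigma$ and $\xi'\sim P^{t_\ell}_\eta$ so that they agree outside $J$. By Lemma 12, we can add $\omega\sim\nu$ so that $\omega_W=\xi_W$ except with probability $\beta_\ell$. Let $\zeta$ and $\zeta'$ be equal to $\omega$ outside $J$, and to $\xi$ and $\xi'$ respectively on $J$.

We work on the event $\omega_W=\xi_W$. The chains started from $\xi,\xi',\zeta,\zeta'$ are then $W$-processes that initially equal $\omega$ on $W$. On $O\times[1,n]$, any two of them are within distance $z_n:=\delta_W(\omega,O\times[1,n])$. By $(\mathcal B)$ and (6), $\mathbb Ez_n\le C_1ne^{-M\ell}$.

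Since $(Q^{+L})^c\subset\mathrm{Out}$, Lemma 13(b) with $A=O\times[1,n]$ gives
$$\phi(L,t_\ell+n)\le\beta_\ell+C_1ne^{-M\ell}.$$
Up to time $t_\ell$, $\phi(L,\cdot)$ vanishes. This proves the second claim.

Now take $n=n_{3L}$ and $A=A_n(O,\mathrm{In})$. We have $\xi=\zeta$ and $\xi'=\zeta'$ on $\mathrm{In}\cup O$. Parts (b) and (a) of Lemma 13 give, in turn,
$$\|P^n_\xi-P^n_{\xi'}\|\le\|\mathbb P_\xi-\mathbb P_{\xi'}\|_A\le2z_n+\|\mathbb P_\zeta-\mathbb P_\omega\|_A+\|\mathbb P_{\zeta'}-\mathbb P_\omega\|_A.$$
The mean of each of the last two terms is bounded by Lemma 11(b) with $N=3L$. Hence
$$a(L,t_\ell+n)\le\beta_\ell+\tfrac14+6C_1ne^{-M\ell}.$$
As $t_\ell+n$ is bounded by a power of $L$, the right side is at most $\frac12$ for large $L$. The first claim follows. ∎

**Lemma 15.** *If $d=1$, then $(\mathcal F)$ implies $(\mathcal B)$.*

*Proof.* For finite $A$, let $h(y,A)$ be the supremum of $\|\mathbb P_\sigma-\mathbb P_\eta\|_A$ over pairs that differ only at $y$. We first prove that, for some $C_4,\alpha>0$,
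$$h(y,A)\le C_4\sum_{(k,t)\in A}e^{-\alpha(|k-y|+t)}.\tag{7}$$

Fix $n$ with $(2Rn+1)a(1,n)\le\frac14$. By Lemma 4, couple the configurations at time $n$ so that they agree outside $y+B(Rn)$ and differ with probability at most $a(1,n)$.

Given the configurations at times $0$ and $n$, the columns $(X_t(k))_{0<t<n}$, $k\in\mathbb Z$, form a one-dimensional Gibbs field. Its weights $\prod_{t<n}p_k(X_{t+1}(k)|X_t)$ have finite range and lie in $[\varepsilon^n,1]$. They are the same for both chains when $|k-y|>Rn$. After grouping the columns in blocks of $2R$, such a field is, in any interval and for any boundary condition, a Markov chain with transition probabilities bounded below uniformly.

Apply Doeblin's argument on both sides of $y$. It completes the coupling so that the trajectories differ on $A_0=A\cap\{t\le n\}$ with probability at most $C_3\sum_{(k,t)\in A_0}e^{-\alpha|k-y|}$. Here $C_3$ and $\alpha$ depend only on $P$ and $n$. With $A_1=\{(k,t-n):(k,t)\in A,\ t>n\}$, the Markov property gives
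$$h(y,A)\le C_3\sum_{(k,t)\in A_0}e^{-\alpha|k-y|}+a(1,n)\sum_{|y'-y|\le Rn}h(y',A_1).$$
Decrease $\alpha$ so that $e^{\alpha(R+1)n}\le4$, and put $C_4=C_3e^{\alpha n}$. Then (7) follows by induction on the largest time in $A$.

Now let $X$ be a $\Lambda$-process that initially equals $\sigma$ on $\Lambda$, and let $A\subset\Lambda\times\mathbb N$ be finite. Let $X^{(s)}$ follow $X$ up to time $s$ and evolve by $P$ afterwards. Let $X^{(-1)}$ have law $\mathbb P_\sigma$. The processes $X^{(s-1)}$ and $X^{(s)}$ can be coupled to agree before time $s$, and on $\Lambda$ at time $s$. Change the other spins at time $s$ one by one; only finitely many of them affect $A$. By (7), the distance on $A$ between the law of $X$ and $\mathbb P_\sigma$ is at most
$$C_4\sum_{(k,t)\in A}\ \sum_{0\le s<t}\ \sum_{y\notin\Lambda}e^{-\alpha(|k-y|+t-s)}\le C_5\sum_{(k,t)\in A}e^{-\alpha\operatorname{dist}(k,\Lambda^c)}.$$
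Twice this quantity bounds $\delta_\Lambda(\sigma,A)$ for every $\sigma$. ∎

**Proof of Theorem 2.** Assume $(\mathcal B)$ in any dimension. Lemma 9 with $G=O=\varnothing$ and a finite set $G'=\Delta$ gives
$$\sup_\eta\|P^T_\eta-\nu\|_\Delta\le C|\Delta|e^{-Mr}+\sqrt{2/\big(T\varepsilon^{|\Delta^{+r}|}\big)}.$$
Letting $T\to\infty$ and then $r\to\infty$ proves ergodicity.

Let $d=1$, and still assume $(\mathcal B)$. For large $L$, put $m=(3L)^{K'}$. By (1) and Lemma 14,
$$a(L,(j+1)m)\le\tfrac12a(L,jm)+\phi(L,jm).$$
At time $n=Lm$ this gives
$$a(1,n)\le2^{-L}+2C_2(n+1)e^{-M'(\log L)^2}.$$
Since $n$ is polynomial in $L$, we have $(2Rn+1)a(1,n)\le\frac12$ for large $L$. Then (2) yields $(\mathcal F)$. By Lemma 15 and Theorem 1(a), the conditions $(\mathcal B)$, $(\mathcal F)$ and $(\mathcal U)$ are equivalent, and they imply $(\mathcal E)$.

It remains to deduce $(\mathcal F)$ from $(\mathcal E)$. We use the following consequence of Bérard's Theorem 1 in [1]. Consider a non-degenerate PCA of range one on $\mathbb Z$ such that $\|P^n_\sigma-\nu\|_\Delta\le C|\Delta|e^{-\lambda n}$ for all $\sigma,\Delta,n$. Then there are an integer $n_0$ and i.i.d. random maps $\Psi_j$ of bounded range such that:

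- $\Psi_j(\sigma)$ has law $P^{n_0}_\sigma$ for every $\sigma$;
- the probability that $\Psi_j\circ\dots\circ\Psi_1$ does not determine a given site decays exponentially in $j$, uniformly in the site.

Under $(\mathcal E)$, the hypothesis holds once the sites are grouped in blocks of $R$. After $j$ maps, a change at one site can affect only $O(j)$ sites. A union bound shows that $a(1,jn_0)$ decays exponentially, which is $(\mathcal F)$. ∎

## 5. Proof of Proposition 3

We run Toom's rule, but neighbouring sites communicate through a one-time pad. A frozen site cannot follow the key, so it transmits nothing.

Let $V=\{0,e_1,e_2\}$. Each site $k\in\mathbb Z^2$ carries seven bits: a spin $s_k$, keys $c^v_k$ and messages $m^v_k$, for $v\in V$. One step performs the simultaneous updates
$$c^v_k\leftarrow c^v_k,\qquad m^v_k\leftarrow s_k\oplus c^v_{k-v},\qquad s_k\leftarrow\operatorname*{maj}_{v\in V}\big(m^v_{k+v}\oplus c^v_k\big),$$
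and then flips every bit independently with a small probability $q>0$. This PCA is non-degenerate, translation invariant and of range one.

*The boundary has no influence.* The chain in $\Lambda$ reads $\tau$ in two ways only.

- If $k\in\Lambda$ and $k+v\notin\Lambda$, it reads the frozen message $m^v_{k+v}$. Replace the variable $c^v_k$ by $c^v_k\oplus m^v_{k+v}$. Inside $\Lambda$, this key is read only by its own update and by that of $s_k$.
- If $k\in\Lambda$ and $k-v\notin\Lambda$, it reads the frozen key $c^v_{k-v}$. Replace the variable $m^v_k$ by $m^v_k\oplus c^v_{k-v}$. No site of $\Lambda$ reads this message.

These substitutions commute with the noise and turn the chain into the one with zero boundary condition. They do not change any variable in $\Lambda^{-1}$. So the marginal of $\nu^\tau_\Lambda$ on $\Lambda^{-1}$ does not depend on $\tau$.

*There are two stationary measures.* Toom's stability theorem [10] provides $q_0>0$ with the following property. Suppose that a $\{0,1\}$-valued process on $\mathbb Z^2$ starts from the constant configuration $i$. Suppose also that it follows the majority rule over $k+V$, except possibly at space-time points that are marked independently with probability at most $q_0$. Then each spin, at each time, equals $i$ with probability at least $\frac34$.

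In our PCA the keys cancel, so that
$$s_k(t+2)=\operatorname*{maj}_{v\in V}s_{k+v}(t)$$
unless one of seven flips occurs: that of $s_k$ at time $t+2$, or that of some $c^v_k$ or $m^v_{k+v}$ at time $t+1$. Different points $(k,t)$ involve disjoint sets of flips.

Start from $s\equiv i$, $m\equiv i$, $c\equiv0$, and put $s(-1)\equiv i$. If $7q\le q_0$, Toom's theorem applies to the spins at even times and, separately, to those at odd times. Any Cesàro limit point of the laws is therefore a stationary measure under which $s_0=i$ has probability at least $\frac34$. The choices $i=0$ and $i=1$ give two distinct stationary measures. ∎
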